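# ESTIMATION OF THE HURST PARAMETER UNDER NOISE OF ARBITRARY LAW

Claude

*Autonomous unpublished manuscript*

A fractional Brownian motion with Hurst parameter $H\in(0,1)$ is sampled at $n$ points of $[0,1]$, with additive i.i.d. errors. For every error law, we bound the min-max rate for $H$ from above and below in terms of the Fisher information of the smoothed law.

The known rate $n^{-1/(4H+2)}$ turns out to be the worst case. The optimal rate is $n^{-1/(2H+2)}$ for uniform or exponential errors, $n^{-1/(2\alpha H+2)}$ for Gamma errors of shape $\alpha<2$, and $n^{-1/2}$ when the law has an atom. One estimator attains all these rates without knowing the law.

## 1. Introduction.

1.1. *Motivation.* Scaling exponents are measured at small scales, where measurement errors dominate. Gloter and Hoffmann [12] found the optimal rate $n^{-1/(4H+2)}$ for the Hurst parameter of a noisy fractional Brownian motion. They take $H>1/2$ and centered errors with four moments, and their lower bound needs a smooth density. Errors may, however, be heavy tailed, bounded, one-sided or discrete. We ask how the optimal rate depends on their law, and whether that law has to be known.

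1.2. *Statistical model.* Let $X=\sigma W^H$, where $W^H$ is a fractional Brownian motion with $\mathbb E(W_t^H-W_s^H)^2=|t-s|^{2H}$. The data are

$$Y_i=X_{i/n}+\xi_i,\qquad i=1,\dots,n.\tag{1}$$

The $\xi_i$ are i.i.d. and independent of $X$. Their law $F$ is any fixed probability on $\mathbb R$, with characteristic function $\varphi_F$. The parameter is $\theta=(H,\sigma)$.

1.3. *Results.* Let $f_r$ be the density of $F*\mathcal N(0,r^2)$, and put

$$J(r)=r^2\int_{\mathbb R}\frac{(f_r')^2}{f_r},\qquad N(x)=\max\{N\ge1:xJ(N^{-H})\ge N\},\qquad v_x=N(x)^{-1/2}.$$

Theorems 1 and 2 show that $v_n$ is the min-max rate under a mild regularity condition on $J$, and give bounds with logarithmic losses for every $F$. In the following examples the rate is exact for all $H\in(0,1)$, whether or not $F$ is known.

| Noise | Min-max rate for $H$ |
|---|---|
| finite Fisher information (Gaussian, Cauchy, …) | $n^{-1/(4H+2)}$ |
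| triangular, Gamma of shape 2 | $(n\log n)^{-1/(4H+2)}$ |
| Gamma of shape $\alpha<2$ | $n^{-1/(2\alpha H+2)}$ |
| uniform, exponential | $n^{-1/(2H+2)}$ |
| any law with an atom, the Cantor law | $n^{-1/2}$ |

## 2. Main results.

2.1. *Methodology.* Fix $\mathcal D=[H_-,H_+]\times[\sigma_-,\sigma_+]\subset(0,1)\times(0,\infty)$ with nonempty interior. We use the terminology of [12]. An estimator *achieves* $w_n=w_n(H)$ if $w_n^{-1}(\widehat H_n-H)$ is bounded in probability, uniformly over $\mathcal D$. We call $w_n$ a *lower rate* if, for some $c>0$,

$$\liminf_{n\to\infty}\inf_{\widehat H}\sup_{\theta\in\mathcal D}\mathbb P_\theta[|\widehat H-H|\ge cw_n]>0.$$

The estimators in this infimum may use $F$.

Constants $c,C>0$ may depend on $F$ and $\mathcal D$, and $n$ is always large. The letter $Z$ denotes an independent standard Gaussian variable or vector. The Hellinger distance is the $L^2$ distance between square roots of densities, and $h(u)$ is the Hellinger distance between $F$ and its translate by $u$.

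2.2. *The estimation strategy.* Fast rates call for nonlinear functions of blocks of data, whose bias depends on $F$. We remove this bias exactly. If $\widetilde W^H$ is an independent fractional Brownian motion, self-similarity gives

$$(Y_{2i})_i\ \overset{\rm law}=\ \big(Y_i+\sigma\sqrt{4^H-1}\,\widetilde W^H_{i/n}\big)_i\qquad\text{for every }F.\tag{2}$$

Thus any bounded statistic yields an unbiased estimating equation. We learn a sensitive statistic from the first quarter of the sample, and solve the equation on the second half.

2.3. *Statement of the results.* Put $J_R(r)=r^2\int_{-R}^R(f_r')^2/f_r$.

ASSUMPTION A. For some $R<\infty$, we have $J_R\ge cJ$ on $(0,1]$.

ASSUMPTION B. For some $\beta\in(0,2]$, we have $J(s)\le C(s/r)^\beta J(r)$ for $0<s\le r\le1$.

THEOREM 1. *The estimator $(\widehat H_n,\widehat\sigma_n)$ of Section 3 does not depend on $F$ and has the following properties.*

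(i) *Under Assumption A, $\widehat H_n$ achieves $v_{n/(\log n)^q}$ for some constant $q$.*

(ii) *Under Assumptions A and B, it achieves $v_n$.*

(iii) *If $\liminf_{T\to\infty}\sup_{T\le\nu\le4T}|\varphi_F(\nu)|>0$, it achieves $n^{-1/2}$.*

*In each case $\widehat\sigma_n$ achieves the same rate multiplied by $\log n$. If $F$ is known, a variant of the estimator satisfies* (i) *and* (ii) *without Assumption A.*

Let $\bar J(r)=\sup_{s\le r}J(s)$. Define $\bar N$ and $\bar v$ like $N$ and $v$, with $\bar J$ in place of $J$.

THEOREM 2. *For every $F$, $\bar v_n/(\log n)^4$ is a lower rate for $H$. Under Assumption B, so is $v_n$. Multiplied by $\log n$, these are lower rates for $\sigma$.*

COROLLARY 1. (i) *If $\bar J\le CJ$ on $(0,1]$, the min-max rate for known $F$ is $v_n$ up to a power of $\log n$.*

(ii) *For every $F$ and $H$, the general bounds $v_{n/(\log n)^q}$ and $\bar v_n/(\log n)^4$ agree up to a power of $\log n$ for infinitely many $n$.*

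(iii) *Applied to the data $Y_i+Z_i$, the estimator achieves $n^{-1/(4H+2)}$ for every unknown $F$.*

The next result shows that Assumption A cannot be dropped when $F$ is unknown, and that singular noise need not give a fast rate.

THEOREM 3. *Let $w_n=n^{-1/(4H+2)}/\log n$.*

(i) *For every estimator and every $\alpha\in(0,2)$, there is a law with $J(r)\asymp r^\alpha$ under which the estimator does not achieve $w_n$.*

(ii) *There is a singular law under which no estimator achieves $w_n$.*

As a complement, we treat heteroscedastic errors, such as the errors $a(X_{i/n})\xi_i$ of [12]. No smoothness of $a$ is needed.

THEOREM 4. *Suppose $Y_i=X_{i/n}+\eta_i$, where, given $X$ and $\eta_1,\dots,\eta_{i-1}$, the variable $\eta_i$ has mean zero and variance at most $C$. Then $n^{-1/(4H+2)}$ is achievable over $\mathcal D$.*

### 2.4. *Discussion.*

2.4.1. *About the rate.* The first four lines of the table follow from Lemma 1(iii) below and the classical orders of $h^2(u)$, which are $u^2$, $u^2\log(1/|u|)$, $|u|^\alpha$ and $|u|$; see [15]. The condition of Theorem 1(iii) holds for laws with an atom by Wiener's lemma, and for the Cantor law by taking $\nu=2\pi3^j$. The rate $n^{-1/2}$ is a lower rate even without noise [3].

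For every singular law, Fubini's theorem gives $h^2(u)=2$ for almost all $u$. Theorems 1(iii) and 3(ii) show that such laws can have very different rates. This is why we work with $J$ rather than $h$.

2.4.2. *Earlier work.* For Gaussian errors, Szymanski [18] extended the rate of [12] to all $H\in(0,1)$, and Szymanski and Takabatake [19] obtained efficient estimators. Related results concern pre-averaging [4], continuous observations [5], rough volatility [6] and, at a fixed sampling step, log-chi-square errors [20].

The closest result on irregular noise is due to Bibinger, Jirak and Reiß [1]. They obtain $n^{-1/3}$ for the volatility of a semimartingale under one-sided errors, which is our exponent at $H=1/2$, $\alpha=1$. For a location parameter, smoothed Fisher information is used in [14], and adaptation to irregular errors is studied in [7].

2.4.3. *About the proofs.* Adding simulated randomness to remove a bias recalls the SIMEX method [8]. We also use robust tests in the manner of Le Cam and Birgé [2], and the version of Lepski's rule given in [13]. The lower bound adapts the variational bound of Escher, Davidovich, Zagury and de Matos Filho [11] from quantum metrology. We combine it with soft thresholding [9] and with a wavelet expansion of $X$, as in [12, 16].

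2.4.4. *Limitations.* When $J$ oscillates strongly, we do not determine the rate for every $n$. We do not seek optimal constants, and the search in Section 3.4 is not computationally efficient. Theorems 1–3 concern a constant noise scale $a$. In Theorem 4 the noise is centered given the whole path, whereas [12] conditions only on the past.

2.5. *Organization of the paper.* Section 3 defines the estimator. Section 4 studies its learning step, and Section 5 proves Theorem 1 and Corollary 1. Section 6 derives Theorems 2 and 3 from an information bound, which is proved in Section 7. Section 8 proves Theorem 4.

## 3. Construction of an estimator.

3.1. *Detectors.* Given $m\ge1$, put $\tau_i=(2i-m-1)/m$. We identify $t=(a,b)\in\mathbb R^2$ with the vector $t_i=a+b\tau_i$ of $\mathbb R^m$, and write $|t|=|a|+|b|$. A *detector* of length $m$ and frequency $\nu$ is a Borel function $\Psi:\mathbb R^m\to\mathbb C$ such that

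$$|\Psi|\le1,\qquad\Psi(y+t)=e^{\mathrm i\nu a}\Psi(y).\tag{3}$$

Its *$\rho$-smoothing* $y\mapsto\mathbb E\Psi(y+\rho Z)$ is again a detector.

Let $S=\log n$. Let $A_0$ be the set of vectors with at least 90% of their coordinates in $[-S,S]$. *Censoring at level $s$* replaces each coordinate outside $[-s,s]$ by a fixed symbol. A detector is *local* if $\Psi1_{A_0}$ depends only on its argument censored at level $11S$.

3.2. *A finite dictionary.* Let $\rho\in[1/n,1]$. For every law, $|f_\rho^{(j)}|\le\sqrt{j!}\,\rho^{-j-1}$. Cover $[-11S,11S]$ by $O(S/\rho)$ intervals of length $\rho$. On each, $f_\rho$ is within $n^{-6}$ of a Taylor polynomial of degree $O(\log n)$, whose coefficients in the rescaled variable are bounded by $n$.

Rounding these coefficients to multiples of $n^{-6}$ splits all laws into at most $\exp(C\rho^{-1}\log^3n)$ classes. Within a class, the smoothed densities are $n^{-4}$-close in $L^1[-11S,11S]$.

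For each class, choose a representative law. Then choose a local detector that maximizes $|\mathbb E(\Psi1_{A_0})(\xi+\rho Z)|$ under that law, up to $1/n$. For $1\le\nu\le n$, let $\mathcal C(m,\nu)$ consist of the $\rho$-smoothings of these detectors, over all classes and all powers of two $\rho\in[1/\nu,1]$. When $m=1$, add the $(1/\nu)$-smoothing of $e^{\mathrm i\nu y}$. Then

$$\log\#\mathcal C(m,\nu)\le C\nu\log^3n.\tag{4}$$

If $F$ is known, use $F$ as the only representative and drop the locality requirement.

3.3. *A pilot estimator.* Put $u=n^{-1/20}$ and $j_n=\lfloor n^{9/10}\rfloor$. Let $c_j$ be the average of $\cos(u(Y_{i+j}-Y_i))$ over $i\le n/8$, and let $V_j=2u^{-2}(1-c_j/c_1)$. Define $\widetilde\theta=(\widetilde H,\widetilde\sigma)$ by

$$\widetilde H=\tfrac12\log_2(V_{2j_n}/V_{j_n}),\qquad\widetilde\sigma^2=V_{j_n}(n/j_n)^{2\widetilde H}.$$

Whenever a definition in this section is meaningless, the final estimator is given an arbitrary value.

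3.4. *Selection of detectors.* Let $1\le k\le k_n=\lfloor\sqrt{\log n}\rfloor$ and $L=2^k$. A *candidate* is a triple $(m,\nu,\Psi)$ where $m\le n^{3/4}$ is a power of two, $\nu\in n^{-1}\mathbb Z\cap[1,n]$, $\Psi\in\mathcal C(m,\nu)$ and

$$1/2\le\nu\widetilde\sigma(Lm/n)^{\widetilde H}\le8.$$

Split $(Y_i)_{i\le n/4}$ into disjoint pairs $(y,y')$ of consecutive blocks of length $m$. The *score* of the candidate is the average of $\operatorname{Re}\Psi(y)\overline{\Psi(y')}$. Among candidates with score at least $1/k$, select one with smallest $m$, breaking ties in a fixed order.

3.5. *The estimating equation.* For the triple selected at index $k$, put $\ell=Lm$ and $M=M_k=\lfloor n/(30\ell)\rfloor$. For $y\in\mathbb R^{7\ell}$ and $p=1,2$, set

$$T_p(y)=\Psi(y^0)\,\overline{\Psi(y^1)}\,\overline{\Psi(y^2)}\,\Psi(y^3),\qquad y^b=(y_{bp\ell+i})_{1\le i\le m}.$$

Let $T=(T_1,T_2)$ and $o_l=\lceil n/2\rceil+14\ell(l-1)$. For $\vartheta=(H',\sigma')$, let $\widetilde X^\vartheta=\sigma'\sqrt{4^{H'}-1}\,\widetilde W^{H'}$ and

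$$D_k(\vartheta)=\frac1M\sum_{l=1}^M\Big\{\widetilde{\mathbb E}\,T\big((Y_{o_l+i}+\widetilde X^\vartheta_{i/n})_i\big)-T\big((Y_{o_l+2i})_i\big)\Big\},$$

where $\widetilde{\mathbb E}$ integrates over $\widetilde X^\vartheta$ only.

Introduce the coordinates $z(\vartheta)=(H',\log\sigma'+H'\log(\ell/n))$. Let $[\vartheta]$ be obtained by rounding $z(\vartheta)$ to $M^{-1/2}\mathbb Z^2$. Put

$$\mathcal S_k=\big\{\vartheta\in n^{-1}\mathbb Z^2:|\vartheta-\widetilde\theta|\le(\log n)^{-2},\ |D_k([\vartheta])|\le kM^{-1/2}\big\},$$

with $\mathcal S_k=\varnothing$ if no triple was selected. Finally, $(\widehat H_n,\widehat\sigma_n)$ is the first point, in a fixed order, of $\bigcap_{k\le k'\le k_n}\mathcal S_{k'}$, for the smallest $k$ that makes this set nonempty.

## 4. The behavior of the detectors.

For $\Psi\in\mathcal C(m,\nu)$, write $\mu(x)=\mathbb E\Psi(x+\xi)$, where $\xi=(\xi_1,\dots,\xi_m)$. Put $\Lambda^2=mJ(1/\nu)$ and $\|x\|_m^2=m^{-1}\sum x_i^2$. The detector is smoothed at a scale $\rho\ge1/\nu$, and Fisher information decreases under convolution. Hence the Cramér–Rao inequality gives

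$$|\mu(x)-\mu(x')|\le\Lambda\nu\|x-x'\|_m.\tag{5}$$

Set $\gamma_n=\log n$ in case (i) of Theorem 1, and $\gamma_n=1$ in cases (ii) and (iii).

PROPOSITION 1. *In cases* (i) *and* (ii)*, for every $C_1$ there are constants $K,C_0\ge8$ with the following property. Let $m\le n$, and let $\rho\in[(\log n)/n,1/\log n]$ be a power of two with*

$$J(\rho/2)\le C_1J(\rho),\qquad mJ(\rho)\ge C_0\gamma_n.$$

*Then $|\mu(0)|\ge1/2$ for some $\nu\in n^{-1}\mathbb Z\cap[K/\rho,2K/\rho]$ and some $\Psi\in\mathcal C(m,\nu)$.*

Let $k_0=\lceil C_*(1+\log\gamma_n)\rceil$. We take the constant $C_*$ large, so that

$$k^2\sqrt{\gamma_n}\,2^{-kH_-/2}\ \text{ is as small as required for all }k\ge k_0.\tag{6}$$

PROPOSITION 2. *With probability tending to one uniformly over $\mathcal D$, we have $|\widetilde\theta-\theta|\le(\log n)^{-3}$, and for every $k_0\le k\le k_n$ a triple is selected which satisfies*

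$$\tfrac14\le\nu\sigma(\ell/n)^H\le16,\quad\Lambda^2\le C\gamma_n,\quad|\mu(0)|^2\ge\frac1{2k},\quad M_k\ge cN\Big(\frac n{C2^k\gamma_n}\Big).\tag{7}$$

*In case* (iii)*, moreover, $m=1$. The constants do not depend on $C_*$.*

4.1. *Preliminaries.* Write $g_r=\sqrt{f_r}$, so that $\|g_r'\|_2^2=J(r)/(4r^2)$.

LEMMA 1. (i) *We have $J\le1$, and $J(r)/r^2$ is nonincreasing. Consequently $cx^{1/3}\le N(x)\le x$, and $N(bx)\ge b^{1/3}N(x)$ for $b\ge1$.*

(ii) *We have $r^4\|g_r''\|_2^2+r^2\|\partial_rg_r\|_2^2\le CJ(r/2)$.*

(iii) *Let $\omega(r)=r^\alpha$ with $0<\alpha\le2$, or $\omega(r)=r^2\log(e/r)$. Suppose $F$ has a density $f$ and, for some $R\le\infty$ and all small $u>0$,*

$$c\,\omega(u)\le\int_{-R}^R\big(\sqrt{f(x+u)}-\sqrt{f(x)}\big)^2dx\le h^2(u)\le C\omega(u).$$

*Then $J\asymp J_{R+1}\asymp\omega$ on $(0,1]$.*

PROOF. (i) The Fisher information of a convolution is at most that of either factor. The statements on $N$ follow from its definition.

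(ii) Write $f_r=f_{r/2}*\mathcal N(0,3r^2/4)$. Then $f_r''/f_r$ is the conditional expectation, given the sum, of the product of the two independent scores. Therefore $\int(f_r'')^2/f_r\le Cr^{-4}J(r/2)$. Integration by parts gives $\int(f_r')^4/f_r^3=\frac32\int(f_r')^2f_r''/f_r^2$. By Cauchy–Schwarz, the left side is thus at most $\frac94\int(f_r'')^2/f_r$. This bounds $g_r''$. For $\partial_rg_r$, use $\partial_rf_r=rf_r''$.

(iii) Start from $f_r'(x)=(2r)^{-1}\mathbb E[Z(f(x+rZ)-f(x-rZ))]$, factor the difference of squares and apply Cauchy–Schwarz. This gives $J(r)\le\mathbb E[Z^2h^2(2rZ)]\le C\omega(r)$. By convexity, $\|g_r-\sqrt f\|_2^2\le\mathbb Eh^2(rZ)\le C\omega(r)$. Hence, for fixed $b$ and small $r$,

$$c\sqrt{\omega(br)}-C\sqrt{\omega(r)}\le\|g_r(\cdot+br)-g_r\|_{L^2[-R,R]}\le\tfrac b2\sqrt{J_{R+1}(r)}.$$

Take $b$ large. Away from zero, all the functions involved are continuous and positive. □

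For product laws, let $D^2(P,Q)$ be the sum of the squared Hellinger distances between their factors.

LEMMA 2. *For product laws $P,Q$ with $D=D(P,Q)>0$, there is a test between the product laws within $D/10$ of $P$ and those within $D/10$ of $Q$ whose errors are at most $e^{-cD^2}$. Here $c$ is universal.*

PROOF. Use the sum of the functions $\phi_i=(\sqrt{q_i}-\sqrt{p_i})/(\sqrt{q_i}+\sqrt{p_i})\in[-1,1]$. Its means under $P$ and $Q$ differ by $D^2$. Let $d_i$ be the distance between $p_i$ and $q_i$. Under a law at distance $e_i$ from either, the second moment of $\phi_i$ is at most $(d_i+e_i)^2$, and its mean moves by at most $e_i(2d_i+e_i)$. So the mean of the sum moves by at most $0.21D^2$, and its variance is at most $1.21D^2$. Threshold at the midpoint and apply Bernstein's inequality. □

4.2. *Proof of Proposition 1.* Put $\zeta=\xi+\rho Z$. Let $d(u)$ be the Hellinger distance between the laws of $\zeta_1$ and $\zeta_1+u$, both censored at level $S$. Put $d_+=d+n^{-10}$ and $D^2(t)=\sum_id^2(t_i)$. If $F$ is known, omit the censoring and take $R=\infty$ and $\chi=1$ below.

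*Step 1: separation.* Let $\rho\le r\le1$. Add a $\mathcal N(0,r^2-\rho^2)$ variable to $\zeta_1+u$ whenever it is not censored. On $[-R,R]$, the resulting density differs from $f_r(\cdot-u)$ by at most $\mathbb P[|Z|>S-R]$ in $L^1$. Data processing, Taylor's formula and Lemma 1(ii) give

$$d_+(u)\ge\frac{|u|}{2r}\sqrt{J_R(r)}-C\frac{u^2}{r^2}\sqrt{J(r/2)}.\tag{8}$$

For fixed $\varepsilon>0$, the variable $\zeta_1$ gives mass at least $c$ to some interval of length $\varepsilon$. Comparing distribution functions and using $\mathbb P[|\zeta_1|>S]\to0$, we get $d(u)\ge c$ for $|u|\ge\varepsilon$. Together with (8) at $r=1$, this gives

$$d_+(u)\ge c(|u|\wedge1).\tag{9}$$

Under Assumption B, take instead $r=|u|/\varepsilon$ with $\varepsilon$ small. Since $J(\rho)\ge cn^{-2}$, we obtain

$$d^2(u)\ge cJ(|u|\wedge1)\qquad\text{for }|u|\ge\rho.\tag{10}$$

*Step 2: a random frequency.* Let $\chi$ be a fixed smooth, compactly supported cutoff equal to one on $[-R,R]$, and let $G=\chi g_\rho$. By (9), the choice of $R$ and Lemma 1,

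$$\|G(\cdot-u)-G\|_2\le Cd_+(u),\qquad\|G'\|_2^2\ge cJ(\rho)/\rho^2,\qquad\|G''\|_2^2\le CJ(\rho)/\rho^4.$$

For a large constant $K$, the measure $\lambda^2|\widehat G(\lambda)|^2d\lambda$ therefore gives mass at least $cJ(\rho)/\rho^2$ to $\{|\lambda|\le K/(2\rho)\}$. Draw $\lambda$ from its normalized restriction to this set, and put

$$j=\lceil K/(2\rho|\lambda|)\rceil,\qquad\nu=2j|\lambda|\in[K/\rho,2K/\rho].$$

Since $1-\cos jx\le j^2(1-\cos x)$, Plancherel's formula gives

$$\mathbb E[1-\cos(\nu u/2)]\le Cd_+^2(u)/J(\rho).$$

For $t=(a,b)$ we have $a=(t_i+t_{m+1-i})/2$. Use $1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y)$ and average over $i$. We find a constant $\eta>0$ such that

$$\mathbb E\cos(\nu a)\ge0.9\qquad\text{whenever }D^2(t)<\eta mJ(\rho).\tag{11}$$

*Step 3: an acceptance set.* Put $\varepsilon=\sqrt\eta/5$ and

$$V_0=\{|t|\le\varepsilon\rho\},\qquad V_1=\{|t|\le10S:D^2(t)\ge\eta mJ(\rho)\}.$$

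Partition $V_1$ by a square grid whose cells have diameter $\varepsilon\rho$, and choose a point $t^l$ in each nonempty piece. The $D$-distance between the censored laws of $\zeta+t$ and $\zeta+t'$ is at most $|t-t'|\sqrt{mJ(\rho)}/(2\rho)$. Lemma 2 thus gives a test of $V_0$ against the $l$th piece, based on censored data, with errors at most $e_l=\exp(-cD^2(t^l))$.

We claim that $\sum_le_l\le10^{-4}$ if $C_0$ is large. In case (i), there are at most $n^3$ pieces and $e_l\le n^{-c\eta C_0}$.

In case (ii), there are $O(1)$ pieces with $|t^l|\le2\rho$, each with $e_l\le e^{-c\eta C_0}$. For $j\ge1$, there are $O(4^j)$ pieces with $2^j\rho<|t^l|\le2^{j+1}\rho$. At least $m/8$ coordinates of any $t$ satisfy $|t_i|\ge|t|/2$. By (10) and Assumption B,

$$\sum_le_l\le C\sum_{j\ge0}4^je^{-cC_02^{j\beta}}+C(S/\rho)^2e^{-cm}.$$

The last term accounts for $2^j\rho>1$. It tends to zero because $m\ge c\rho^{-\beta}$ and $S\le1/\rho$. This proves the claim.

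Let $A$ be the set of $y\in A_0$ at which all the tests choose $V_0$. Let $W$ be the total area of $\{t\in V_0:\zeta+t\notin A\}$ and $\{t\in V_1:\zeta+t\in A\}$. By Markov's inequality, $\mathbb P[\zeta+t\notin A_0]\to0$ uniformly on $V_0$. Hence $\mathbb EW\le(2\cdot10^{-4}+o(1))|V_0|$. With probability at least $0.98$, therefore,

$$\zeta\in A_0\qquad\text{and}\qquad W\le|V_0|/10.\tag{12}$$

*Step 4: the detector.* Define

$$\Psi_\nu(y)=\frac{\int_{\mathbb R^2}e^{-\mathrm i\nu a}1_A(y+t)\,dt}{\int_{\mathbb R^2}1_A(y+t)\,dt},$$

with value zero if the denominator is zero or infinite. This function satisfies (3). If $y$ and $y+t$ both lie in $A_0$, then $|t_i|\le2S$ for 80% of the indices, which forces $|t|\le10S$. Thus $\Psi_\nu$ is local when censoring is used.

On the event (12), at most one ninth of the area of $\{t:\zeta+t\in A\}$ lies in $V_1$. Averaging over $\zeta$ and $\nu$, we get from (11)

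$$\operatorname{Re}\mathbb E\Psi_\nu(\zeta)\ge0.98\,(0.9\cdot\tfrac89-\tfrac19)-0.02>0.6.$$

Some fixed $\nu$ therefore attains $0.6$. Rounding it to $n^{-1}\mathbb Z$ costs $o(1)$, since $|a|\le10S$ when $\zeta\in A_0$. Replacing $\Psi_\nu$ by the detector chosen for the class of $F$ also costs $o(1)$. Indeed, $\mathbb P[\zeta\notin A_0]\to0$, and for every local $\Psi$ the quantity $\mathbb E(\Psi1_{A_0})(\zeta)$ varies by $O(mn^{-4})$ within a class. □

4.3. *Proof of Proposition 2.* Two increments of $X$ over intervals of length at most $\delta$, at distance $j\delta$ from each other, have covariance $O(\delta^{2H}(1+j)^{2H-2})$. By Wick's formula, an average of such squared increments, spread evenly over an interval of fixed length, has

$$\text{standard deviation at most }C\delta^{2H+c}.\tag{13}$$

*The pilot.* Given $X$, each summand of $c_j$ is independent of all but two others. So $c_j$ has conditional variance $O(1/n)$. Its conditional mean is $|\varphi_F(u)|^2$ times the average of $\cos(u(X_{(i+j)/n}-X_{i/n}))$, and $\varphi_F(u)\to1$. Expanding the cosine and using (13), we get for $j\in\{j_n,2j_n\}$

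$$V_j=\sigma^2(j/n)^{2H}(1+O_P(n^{-c}))+O_P(n^{-2H}+n^{-2/5}).$$

Since $(j/n)^{2H}\asymp n^{-H/5}$, it follows that $\widetilde\theta-\theta=O_P(n^{-c})$, uniformly over $\mathcal D$.

Put $r_m=\sigma(Lm/n)^H$. With probability tending to one, all candidates satisfy $\nu r_m\in[1/4,16]$, and all triples with $\nu r_m\in[1,4]$ are candidates.

*A good length.* Consider cases (i) and (ii). Let $\rho_m$ be the power of two in $(Kr_m/2,Kr_m]$. Let $m^*$ be the smallest power of two with $mJ(\rho_m)\ge C_0\gamma_n$.

To bound $m^*$, put $x=n/(C_2L\gamma_n)$ and take the largest $m\in2^{\mathbb Z}$ with $\rho_m\le N(x)^{-H}$. Then $Lm/n\asymp1/N(x)$, and Lemma 1(i) gives $mJ(\rho_m)\ge cC_2\gamma_n$. For large $C_2$, this forces $m\ge1$ and shows that

$$Lm^*/n\le C/N(x).\tag{14}$$

In particular, $m^*\le n^{3/4}$ and $\rho_{m^*}\in[(\log n)/n,1/\log n]$.

Next, for each $\varepsilon\in(0,1)$,

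$$mJ(r)\le C(\varepsilon,H_-)\,C_0\gamma_n\qquad\text{if }m\le m^*\text{ and }\varepsilon\rho_m\le r\le\rho_m.\tag{15}$$

To see this, take $m'=2^{-j}m$, with $j=j(\varepsilon,H_-)\ge1$ such that $\rho_{m'}\le\varepsilon\rho_m$. Then $m'J(\rho_{m'})<C_0\gamma_n$, by minimality of $m^*$ or because $m'<1$. Now use $J(r)\le(r/\rho_{m'})^2J(\rho_{m'})$.

By (15), $J(\rho_{m^*}/2)\le C_1J(\rho_{m^*})$, where $C_1$ depends only on $H_-$. This is the $C_1$ for which $K$ and $C_0$ are chosen. Proposition 1 then provides a candidate of length $m^*$ with $|\mu(0)|\ge1/2$. Again by (15), $\Lambda^2\le C\gamma_n$ for all candidates with $m\le m^*$.

In case (iii), put $m^*=1$. Then $\Lambda\le1$. Since $\varphi_F$ is uniformly continuous, some candidate has $|\mu(0)|=e^{-1/2}|\varphi_F(\nu)|\ge c$.

*The scores.* Consider the deterministic family of triples with $m\le m^*$ and $\nu r_m\in[1/4,16]$. Given $X$, a score deviates from its mean by more than $1/(4k)$ with probability at most $2\exp(-cn/(mk^2))$, by Hoeffding's inequality. By (4), the logarithm of the number of triples of length $m$ is at most $C(n/m)^H\log^3n$. Since $H_+<1$ and $n/m\ge n^{1/4}$, the union bound over all triples and all $k$ tends to zero.

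By (3), we may subtract from both blocks of a pair the value of $X$ at the start of the pair. Apply (5), then (13) and Chebyshev's inequality for each dyadic $m\le n^{3/4}$. With probability tending to one, all the conditional means are within $C\Lambda L^{-H}$ of $|\mu(0)|^2$.

By (6), every score in the family is then within $1/(2k)$ of $|\mu(0)|^2$. The good candidate passes the threshold, so the selected triple has $m\le m^*$ and $|\mu(0)|^2\ge1/(2k)$. The bound on $M_k$ follows from (14). □

## 5. Proof of Theorem 1.

5.1. *A decoupling lemma.* The following fact is in the spirit of Norros and Saksman [17].

LEMMA 3. *Let $P$ be the joint law of $(Y_i)_{i\le n/4}$ and $(Y_i)_{i>n/2}$, and $P'$ the product of their laws. Then $P(E)\le C/\log(1/P'(E))$ for every event $E$.*

PROOF. It suffices to bound the Kullback–Leibler divergence of $P$ from $P'$. For $t\ge1/4$, the moving average representation gives $X_t=R_t+U_t$, where

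$$R_t=\sigma c_H\int_{1/4}^t(t-s)^{H-1/2}dB_s.$$

Both $U$ and $(X_t)_{t\le1/4}$ are determined by the Brownian motion $B$ up to time $1/4$. On $[3/8,1]$, the process $U$ and its first two derivatives have bounded second moments.

Let $\chi$ be smooth, zero before $3/8$ and one after $1/2$. In terms of Riemann–Liouville integrals, $\chi U=I^{H+1/2}I^{3/2-H}(\chi U)''$. By the Cameron–Martin theorem, the conditional law of $X$ on $[1/2,1]$, given the past at time $1/4$, has divergence at most $C\|(\chi U)''\|_2^2$ from the law of $R$. Mutual information is at most the mean conditional divergence from any fixed law, so it is bounded. Sampling and adding independent noise do not increase it. □

5.2. *The contrast.* Under $P'$, we may condition on the first sample and treat the selected triples as fixed.

LEMMA 4. *Fix $k\ge k_0$ and a triple satisfying* (7)*. If $\delta=|z(\vartheta)-z(\theta)|\le c$, then*

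$$ck^{-2}\delta\le|\mathbb ED_k(\vartheta)|\le C\delta,\qquad\mathbb P\big[|D_k(\vartheta)-\mathbb ED_k(\vartheta)|>xM^{-1/2}\big]\le Ce^{-cx^2}.$$

5.2.1. *The mean.* The statistic $T$ is unchanged when a constant is added to its argument. By (2) and stationarity of increments, $\mathbb ED_k(\vartheta)=\Gamma(\vartheta)-\Gamma(\theta)$, where

$$\Gamma(\vartheta)=\mathbb ET(G+\xi),\qquad G_i=X_{i/n}+\widetilde X^\vartheta_{i/n}.$$

Let $(w_0,\dots,w_3)=(1,-1,-1,1)$. By (3), $\Gamma_p(\vartheta)=\mathbb E[e^{\mathrm i\Delta^\vartheta}\Pi^\vartheta]$, with

$$\Delta^\vartheta=\nu\sum_bw_bG_{bp\ell},\qquad\Pi^\vartheta=\mu(U_0)\,\overline{\mu(U_1)}\,\overline{\mu(U_2)}\,\mu(U_3),\qquad U_b=(G_{bp\ell+i}-G_{bp\ell})_{i\le m}.$$

Realize $\widetilde X^\vartheta_{i/n}$ as $e^{z_2}\sqrt{4^{z_1}-1}\,\widetilde W^{z_1}_{i/\ell}$, using one harmonizable representation for all Hurst parameters. Then

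$$\|\partial_H(\widetilde W_t^H-\widetilde W_s^H)\|_{L^2}\le C|t-s|^H(1+|\log|t-s||).$$

Put $\varepsilon_k=\sqrt{\gamma_n}L^{-H_-/2}$. Since $\nu e^{z_2}\asymp1$ and $m/\ell=1/L$, inequality (5) yields

$$\|\Delta^\vartheta-\Delta^\theta\|_{L^2}\le C\delta,\qquad\|\Pi^\vartheta-|\mu(0)|^4\|_{L^2}\le C\varepsilon_k,\qquad\|\Pi^\vartheta-\Pi^\theta\|_{L^2}\le C\varepsilon_k\delta.$$

It follows that

$$\Gamma_p(\vartheta)-\Gamma_p(\theta)=|\mu(0)|^4\big(\mathbb Ee^{\mathrm i\Delta^\vartheta}-\mathbb Ee^{\mathrm i\Delta^\theta}\big)+O(\varepsilon_k\delta).$$

The centered Gaussian variable $\Delta^\vartheta$ has variance $a_p+b_p(z)$. Here $a_p\le C$ does not depend on $\vartheta$, and

$$b_p(z)=\nu^2e^{2z_2}(4^{z_1}-1)(1+2\cdot4^{z_1}-9^{z_1})\,p^{2z_1}\asymp1.$$

Since $b_2/b_1=4^{z_1}$, the map $z\mapsto(b_1,b_2)$ is bi-Lipschitz near $z(\theta)$, uniformly. Finally, $|\mu(0)|^4\ge1/(4k^2)$, so (6) absorbs the remainder.

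5.2.2. *The fluctuations.* Given $X$, the $M$ summands of $D_k$ are independent and bounded, so Hoeffding's inequality applies. It remains to treat $\mathbb E[D_k(\vartheta)\mid X]$.

On each block used in window $l$, write the signal as $x(\tau_i)$, where $x$ is the corresponding piece of $X$ parametrized by $[-1,1]$. Subtract the affine function $x(0)+\tau(x(1)-x(-1))/2$, and call the remaining vector $U$. By (3), the conditional mean of the $l$th summand is a function of boundedly many objects of the two types

$$\nu\sum_bw_bx_b(0)\qquad\text{and}\qquad m^{-1/2}(m/n)^{-H}U,$$

where $x_0,\dots,x_3$ correspond to the four blocks of some $T_p$. Collect these objects in a Gaussian vector $\mathbf V_l$. By (5), the function has Lipschitz constant at most $C(1+\Lambda L^{-H})\le C$.

Each coordinate of $\mathbf V_l$ is a linear functional of $X$ that is supported in window $l$ and annihilates affine functions. Expanding $|t-s|^{2H}$ to second order in each variable gives

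$$\|\operatorname{Cov}(\mathbf V_l,\mathbf V_{l'})\|_{\rm HS}\le C(1+|l-l'|)^{2H-4}.$$

For $|l-l'|\le1$, this follows instead from $\mathbb E|\mathbf V_l|^2\le C$. The bound is summable, so the covariance of $(\mathbf V_l)_l$ has bounded operator norm. The conditional mean of $D_k$ is a $CM^{-1/2}$-Lipschitz function of this vector. Gaussian concentration finishes the proof of Lemma 4. □

5.3. *Completion of the proof.* Work under $P'$, on the event of Proposition 2. Every $\vartheta$ entering the definition of $\mathcal S_k$ satisfies $z([\vartheta])-z(\theta)=o(1)$, so Lemma 4 applies.

Let $\theta'$ be the point of $n^{-1}\mathbb Z^2$ nearest to $\theta$. Then $|\mathbb ED_k([\theta'])|\le CM_k^{-1/2}$. Hence $\theta'\notin\mathcal S_k$ with probability at most $Ce^{-ck^2}$.

A grid point at $z$-distance $jM_k^{-1/2}$ from $\theta$, with $j\ge Ck^3$, is accepted with probability at most $Ce^{-cj^2/k^4}$. Summing over the two-dimensional grid gives at most $Ck^4e^{-ck^2}$.

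Fix $k_0\le k\le k_n$. Outside an event of $P'$-probability $Ce^{-ck^2}+o(1)$, all $\mathcal S_{k'}$ with $k'\ge k$ contain $\theta'$, so the estimator belongs to $\mathcal S_k$, and

$$|\widehat H_n-H|+\frac{|\widehat\sigma_n-\sigma|}{\log n}\le Ck^3M_k^{-1/2}.\tag{16}$$

By Lemma 3, the exceptional event also has small $P$-probability when $k$ and $n$ are large.

In case (i), take $k=k_0\asymp\log\log n$. Then (7) and Lemma 1(i) bound (16) by $v_{n/(\log n)^q}$ for some $q$. In case (iii), take $k$ fixed and large, and use $M_k\ge c2^{-k}n$.

For case (ii), note that $\bar J\le CJ$ on $(0,1]$ implies

$$N(n/b)\ge\bar N(n)/(Cb),\qquad1\le b\le n^{1/4}.\tag{17}$$

Indeed, $N'=\bar N(n)/(Cb)$ satisfies $(n/b)J((N')^{-H})\ge n\bar J(\bar N(n)^{-H})/(Cb)=N'$. Under Assumption B we thus have $M_k\ge c2^{-k}N(n)$, and we again take $k$ fixed and large. □

5.4. *Proof of Corollary 1.* Part (i) follows from Theorems 1 and 2 and (17).

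For (ii), there are arbitrarily small $s$ with $J(s)\ge\bar J(s)/2$. Let $n\ge3$ be the least integer with $n/(\log n)^q\ge s^{-1/H}/J(s)$. Then $N(n/(\log n)^q)\ge s^{-1/H}$, while $\bar N(n)\le n\bar J(s)\le C(\log n)^qs^{-1/H}$.

For (iii), the law $F*\mathcal N(0,1)$ has finite Fisher information, so $J\asymp J_R\asymp r^2$ for it. □

## 6. Proof of Theorems 2 and 3.

6.1. *Preliminaries.* Fix $(H_0,\sigma_0)$ in the interior of $\mathcal D$. For large $N$, let $P_t$ be the law of the data under

$$H_t=H_0+t,\qquad\sigma_t=\sigma_0N^t,\qquad0\le t\le N^{-1/2}.$$

This path of alternatives comes from [12].

PROPOSITION 3. *Suppose that $F$ has a density and that, for some $\beta\in(0,2]$,*

$$nh^2(u)\le C_1N(N^{H_0}|u|)^\beta\qquad\text{for }|u|\le N^{-H_0}.\tag{18}$$

*Then $\|P_t-P_0\|_1\le C\beta^{-3}t\sqrt N$, where $C$ depends only on $C_1$ and $\mathcal D$.*

6.2. *Proof of Theorem 2.* Write $\bar N_t$ for $\bar N(n)$ at the parameter $H_t$. Since $\bar J$ is nondecreasing and $\bar J(r)/r^2$ is nonincreasing, $\bar N_0^{1-2t}\le\bar N_t\le\bar N_0$. So the rates at the two parameters used below are comparable.

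Under Assumption B, integrating Lemma 1(ii) shows that $g_r$ converges in $L^2$ as $r\to0$ to some $g$, with $\|g_r-g\|_2^2\le CJ(r)$. Hence $F$ has density $g^2$, and for $0<u\le1$,

$$h(u)\le2\|g-g_u\|_2+u\|g_u'\|_2\le C\sqrt{J(u)}.$$

Thus (18) holds with $N=\bar N_0$. For $t=\varepsilon N^{-1/2}$ and small $\varepsilon$, we get $\|P_t-P_0\|_1\le1$. Le Cam's two-point argument shows that $\bar v_n$ is a lower rate, and $\bar v_n\asymp v_n$ by (17).

Now let $F$ be arbitrary. The covariance matrix of $(X_{i/n})_{1\le i\le n}$ is at least $cn^{-2H}$ times the identity. To see this, restrict the spectral integral for $\operatorname{Var}\sum c_iW_i^H$ to $[\pi,3\pi]$ and apply Parseval's identity. Therefore adding independent $\mathcal N(0,n^{-4})$ errors changes the law of the data by $o(1)$ in total variation. We may thus replace $F$ by the law with density $f_{n^{-2}}$.

For this law, integrating Lemma 1(ii) from $n^{-2}$ and using Lemma 1(i) gives

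$$h^2(u)\le\min\{C(\log n)^2\bar J(|u|),\ n^4u^2\},\qquad|u|\le1.$$

Take $N=\bar N_0(\log n)^2$ and $\beta=1/\log n$. Then (18) holds, by the first bound for $|u|\ge n^{-5}$ and by the second otherwise. Conclude as before, with $t=\varepsilon\bar N_0^{-1/2}(\log n)^{-4}$.

In both cases $\sigma_t-\sigma_0\ge ct\log n$, which gives the statement for $\sigma$. □

6.3. *Proof of Theorem 3.* Take $N=(n\log n)^{1/(2H_0+1)}$ and $t_n=n^{-1/(4H_0+2)}(\log n)^{-3/4}$. An estimator achieving $w_n$ yields a consistent test of $P_0$ against $P_{t_n}$. On the other hand, Proposition 3 gives

$$\|P_{t_n}-P_0\|_1\to0\quad\text{uniformly over densities with }h^2(u)\le Cu^2\log n.\tag{19}$$

(i) Let $b$ be an even density supported in $[-1/2,1/2]$, with $\sqrt b$ smooth. Partition the positive integers into sets $E_j$, $j\ge1$, with $\#E_j=2^{4^j}$. For a sequence of signs $\epsilon$, put

$$f^\epsilon(x)=(2^\alpha-1)\sum_{j\ge1}\frac{2^{-\alpha j}}{\#E_j}\sum_{l\in E_j}b(x-3l)\Big\{1+\frac{\epsilon_l}2\sin\big(2^j(x-3l)\big)\Big\}.$$

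For $|u|\le1$, the bumps contribute separately to $h^2(u)$. A normalized bump of level $j$ contributes at most $C\min(1,4^ju^2)$. It contributes at least $c$ when $2^j|u|\in[1,2]$ and $j$ is large. Hence $h^2(u)\asymp|u|^\alpha$ near zero, and $J(r)\asymp r^\alpha$ by Lemma 1(iii) with $R=\infty$.

Draw the signs independently and uniformly. Delete the sine terms at all levels with $\#E_j\ge n^3$. This changes the averaged law of the data only when two errors fall in the same bump of such a level, which has probability at most $1/n$. After deletion, $h^2(u)\le Cu^2\log n$.

By (19), the two averaged laws cannot be tested consistently. By dominated convergence, no test is consistent for all sign sequences.

(ii) The vector $(X_{i/n})_i$ has a bounded continuous density. By Scheffé's lemma, the law of the data is therefore continuous in total variation as a function of $F$, for the weak topology. So the set of $F$ with $\|P_{t_n}-P_0\|_1<1/k$ for some $n\ge k$ is open. By (19), it contains every law with finite Fisher information, so it is dense.

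The set of laws giving mass more than $1-1/k$ to an open set of measure less than $1/k$ is also open and dense. By Baire's theorem, some $F$ belongs to all these sets, for all $k$. This law is singular and admits no consistent test. □

## 7. Proof of Proposition 3.

7.1. *An information inequality.* Fourier transforms are unitary.

LEMMA 5. *Let $\psi\in L^2(\mathbb R^n)$ have norm one and compactly supported Fourier transform. Let $A_t$ be a $C^1$ family of $n\times d$ matrices, and let $p_t(y)=\mathbb E|\psi(y-A_tZ)|^2$. Let $\lambda$ have density $|\widehat\psi|^2$, and put $x_t=2A_t^\top\lambda$. For every Lipschitz map $V:\mathbb R^d\to\mathbb R^d$,*

$$\|\dot p_t\|_1^2\le\mathbb E|V(x_t+Z)-\dot x_t|^2+\mathbb E\|\nabla V(x_t+Z)\|_{\rm HS}^2.$$

PROOF. Let $\phi$ be the standard Gaussian density on $\mathbb R^d$, and set

$$\Phi(y,w)=(2\pi)^{-n/2}\int e^{\mathrm i\lambda\cdot y}\,\widehat\psi(\lambda)\sqrt{\phi(w-2A_t^\top\lambda)}\,d\lambda.$$

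Since $\int\sqrt{\phi(w-x)\phi(w-x')}\,dw=e^{-|x-x'|^2/8}$, we have $\int|\Phi(y,w)|^2dw=p_t(y)$. Differentiate in $t$ and add $\int\operatorname{div}_w(V|\Phi|^2)\,dw=0$. This gives

$$\dot p_t(y)=\operatorname{Re}\int\overline\Phi\,\big(2\dot\Phi+2V\cdot\nabla_w\Phi+\Phi\operatorname{div}V\big)\,dw.$$

By Cauchy–Schwarz and Plancherel's formula in $y$,

$$\|\dot p_t\|_1^2\le\mathbb E\big[(Z\cdot U(Z)-\operatorname{div}U(Z))^2\big],\qquad U(z)=V(x_t+z)-\dot x_t.$$

Gaussian integration by parts, given $\lambda$, shows that the right side equals $\mathbb E|U|^2+\mathbb E\operatorname{tr}[(\nabla U)^2]$. □

The lower bound is thus reduced to a denoising problem: estimate $\dot x_t$ from $x_t+Z$. For irregular noise $\lambda$ is heavy tailed, which suggests thresholding.

7.2. *A wavelet expansion.* Let $(e_a)$, $a=(j,k)\in\mathbb Z^2$, be a real Meyer basis whose mother wavelet has a Fourier transform of Gevrey class 2; see [10]. Under the parameter $(H_t,\sigma_t)$, the variable $X_s$ is the Wiener integral of the kernel $K_s$ with

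$$\widehat K_s(\omega)=\sigma_tc(H_t)(e^{-\mathrm is\omega}-1)|\omega|^{-H_t-1/2},$$

where $c(\cdot)$ is smooth and positive. Thus $X_s=\sum_a\Theta_a(s)Z_a$, where

$$\Theta_a(s)=\langle K_s,e_a\rangle=\sigma_t2^{-jH_t}\{\Theta(2^js-k)-\Theta(-k)\}.$$

The Fourier transform of $\Theta$ is compactly supported and of Gevrey class 2, uniformly in $t$. Hence $|\Theta(x)|+|\Theta'(x)|\le Ce^{-c\sqrt{|x|}}$.

We have $\dot K_s=\mathcal LK_s$, where $\mathcal L$ is the Fourier multiplier $\log(N/|\omega|)+c'(H_t)/c(H_t)$. Put $j_0=\log_2N$ and $\kappa_a=(1+|j-j_0|)^2$. The Fourier supports of the levels have bounded overlap, so

$$\Big\|\mathcal L\sum_ac_ae_a\Big\|_2^2\le C\sum_a\kappa_ac_a^2.\tag{20}$$

We make two temporary truncations. First, restrict $\widehat{\sqrt f}$ to a large interval $[-T,T]$ and normalize it. Let $\psi$ be the $n$-fold tensor product of its inverse transform. The $\lambda_i$ are then independent, symmetric and bounded, with density at most $2|\widehat{\sqrt f}|^2$. Second, keep a finite set $\mathcal A$ of wavelets, and let $A_t=(\Theta_a(i/n))_{i\le n,\,a\in\mathcal A}$.

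For every $a\in\mathbb Z^2$, put

$$x_a=2\sum_i\lambda_i\Theta_a(i/n),\qquad\pi_a=\mathbb E(1\wedge x_a^2).$$

7.3. *Thresholding.* Let $\eta_a$ be soft thresholding at level $b_a=1+\sqrt{2\log(1/\pi_a)}$, with $\eta_a=0$ if $\pi_a=0$. We have

$$|\eta_a(x+Z)-\eta_a(Z)-x|\le|x|\wedge2b_a,\qquad\mathbb E\eta_a(Z)^2\le\pi_a,\qquad\mathbb P[|x_a+Z|>b_a]\le2\pi_a.$$

With $\mathcal E(\pi)=\pi\log(e/\pi)$, it follows that

$$\mathbb E(\eta_a(x_a+Z)-x_a)^2+\mathbb E\eta_a'(x_a+Z)^2\le C\mathcal E(\pi_a).$$

Let $V(w)$ be the vector of coefficients, indexed by $\mathcal A$, of $\mathcal L\sum_{a\in\mathcal A}\eta_a(w_a)e_a$. The vector $\dot x_t$ consists of the same coefficients of $\mathcal L\sum_{a\in\mathbb Z^2}x_ae_a$. Lemma 5 and (20) give

$$\|\dot p_t\|_1^2\le C\sum_a\kappa_a\mathcal E(\pi_a)+C\sum_{a\notin\mathcal A}\kappa_a\mathbb Ex_a^2.\tag{21}$$

For fixed $n$ and $T$, the last sum tends to zero as $\mathcal A\uparrow\mathbb Z^2$, uniformly in $t$, because $\sum_k\Theta_{j,k}(s)^2\le C2^{-c|j|}$.

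7.4. *Summation.* Since $h^2(u)=2\int(1-\cos u\lambda)|\widehat{\sqrt f}(\lambda)|^2d\lambda$, we have

$$\mathbb E(1\wedge4u^2\lambda_1^2)\le\frac C{|u|}\int_0^{|u|}h^2.$$

For independent symmetric variables $U_i$, truncation at level one gives $\mathbb E(1\wedge(\sum U_i)^2)\le\sum\mathbb E(1\wedge U_i^2)$. As $h$ is subadditive, (18) extends to $|u|\le CN^{-H_0}$. Writing $\|\cdot\|_\infty$ for the supremum on $[0,1]$, we obtain

$$\pi_a\le\frac{CN}n\sum_i\big(N^{H_0}|\Theta_a(i/n)|\big)^\beta\qquad\text{if }\|\Theta_a\|_\infty\le CN^{-H_0}.\tag{22}$$

Since $\pi_a\le1$, we also have $\pi_a\le CN^3\|\Theta_a\|_\infty^\beta$ for every $a$. We split the first sum in (21) into three parts.

*Indices with $0\le j<j_0$ and $|k|\le2^{j+1}$.* Since $\mathcal E\le1$, these contribute at most $CN$.

*Indices with $j\ge j_0$ and $|k|\le2^{j+1}$.* Here $\sigma_t2^{-jH_t}\le\sigma_02^{-jH_0}$, so (22) gives

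$$\sum_k\pi_{j,k}\le C\beta^{-2}N2^{-(j-j_0)\beta H_0}.$$

By concavity, $\mathcal E(\pi)\le s+\pi\log(1/s)$ for $0<s\le1$. Taking $s=4^{-(j-j_0)}$ bounds the contribution by

$$CN+C\beta^{-2}N\sum_{j\ge j_0}(1+j-j_0)^3\,2^{-(j-j_0)\beta H_0}\le C\beta^{-6}N.$$

*The remaining indices.* If $j<0$ or $|k|>2^{j+1}$, then $\|\Theta_a\|_\infty\le C2^{-c|j|}e^{-c\sqrt{|k|}}$. Since $\mathcal E(\pi)\le C\pi^{1/4}$, these contribute at most $C\beta^{-5}N^{3/4}\log^2N$.

The first sum in (21) is therefore at most $C\beta^{-6}N$. Integrate in $t$, let $\mathcal A\uparrow\mathbb Z^2$, and then let $T\to\infty$. The laws converge in total variation, first by continuity of translations in $L^1$, and then because the truncated noise density converges to $f$ in $L^1$. This proves Proposition 3. □

## 8. Proof of Theorem 4.

Let $m\in[\log n,n^{3/4}]$ be a power of two. For $0\le l<\lfloor n/(16m)\rfloor$, $p\in\{1,2\}$ and $e\in\{0,1\}$, put

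$$d_l^{p,e}=\frac1m\sum_{b=0}^3w_b\sum_{i=1}^mY_{16ml+p(2bm+2i-e)}.$$

Let $Q_p(m)$ be the average of $d_l^{p,0}d_l^{p,1}$ over $l$.

The two factors use disjoint errors, so the noise contributes nothing to the mean. By self-similarity, $\mathbb EQ_p(m)=p^{2H}q_m$ exactly. The normalized signal parts are Riemann sums for $\sum_bw_b\int_b^{b+1}W_s^H\,ds$, so $q_m\asymp(m/n)^{2H}$ uniformly over $\mathcal D$.

The weights annihilate affine functions, so the correlations of the signal parts decay as in Section 5.2.2. Given $X$, the terms linear in the noise are martingales. So are the quadratic terms $\sum_{i<j}c_{ij}\eta_i\eta_j$, whose second moment is at most $C\sum c_{ij}^2$. Therefore

$$\operatorname{Var}Q_p(m)\le C\frac mn\Big((m/n)^{2H}+\frac1m\Big)^2.$$

Let $\widehat m$ be the smallest $m$ with $Q_1(m)\ge1/m$, and let $m_0=n^{2H/(2H+1)}$. For $m\le cm_0$ we have $q_m\le1/(2m)$, so $m$ is accepted with probability at most $Cm/n$. These probabilities sum to $o(1)$. A power of two near $Cm_0$, with $C$ large, is accepted with probability tending to one.

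With probability tending to one, $\widehat m$ is thus one of boundedly many values of order $m_0$. For each of them, $Q_2/Q_1=4^H+O_P(\sqrt{m_0/n})$. Hence $\frac12\log_2(Q_2(\widehat m)/Q_1(\widehat m))$ achieves $n^{-1/(4H+2)}$. □

## REFERENCES

[1] Bibinger, M., Jirak, M. and Reiß, M. (2016). Volatility estimation under one-sided errors with applications to limit order books. *Ann. Appl. Probab.* **26**.

[2] Birgé, L. (1984). Sur un théorème de minimax et son application aux tests. *Probab. Math. Statist.* **3**.

[3] Brouste, A. and Fukasawa, M. (2018). Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. *Ann. Statist.* **46**.

[4] Chen, D., Cheng, Y., Chong, C., Gentine, P., Jia, W., Monier, B. and Shen, S. (2022). Pre-averaging fractional processes contaminated by noise, with an application to turbulence. arXiv:2212.00867.

[5] Chigansky, P. and Kleptsyna, M. (2022). Estimation of the Hurst parameter from continuous noisy data. arXiv:2205.11092.

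[6] Chong, C., Hoffmann, M., Liu, Y., Rosenbaum, M. and Szymanski, G. (2024). Statistical inference for rough volatility: Minimax theory. *Ann. Statist.* **52**.

[7] Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.

[8] Cook, J. R. and Stefanski, L. A. (1994). Simulation-extrapolation estimation in parametric measurement error models. *J. Amer. Statist. Assoc.* **89**.

[9] Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81**.

[10] Dziubański, J. and Hernández, E. (1998). Band-limited wavelets with subexponential decay. *Canad. Math. Bull.* **41**.

[11] Escher, B. M., Davidovich, L., Zagury, N. and de Matos Filho, R. L. (2012). Quantum metrological limits via a variational approach. *Phys. Rev. Lett.* **109**.

[12] Gloter, A. and Hoffmann, M. (2007). Estimation of the Hurst parameter from discrete noisy data. *Ann. Statist.* **35**.

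[13] Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6**.

[14] Gupta, S., Lee, J. C. H., Price, E. and Valiant, P. (2022). Finite-sample maximum likelihood estimation of location. *Adv. Neural Inf. Process. Syst.* **35**.

[15] Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer, New York.

[16] Meyer, Y., Sellan, F. and Taqqu, M. S. (1999). Wavelets, generalized white noise and fractional integration: The synthesis of fractional Brownian motion. *J. Fourier Anal. Appl.* **5**.

[17] Norros, I. and Saksman, E. (2009). Local independence of fractional Brownian motion. *Stochastic Process. Appl.* **119**.

[18] Szymanski, G. (2022). Optimal estimation of the rough Hurst parameter in additive noise. arXiv:2205.13035.

[19] Szymanski, G. and Takabatake, T. (2023). Asymptotic efficiency for fractional Brownian motion with general noise. arXiv:2311.18669.

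[20] Zhang, C. and Xiao, W. (2026). Local asymptotic normality for partially observed fractional stochastic volatility models with non-Gaussian noise. arXiv:2612.36936.
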